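# A short proof that $W^{1,1}$ of a simply connected planar domain has the metric approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roginskaya and Wojciechowski proved that $W^{1,1}(\Omega)$ has the bounded approximation property for every bounded simply connected planar domain $\Omega$, with no assumption on the boundary. Their proof rests on a long geometric decomposition of $\Omega$. We give a proof in three short lemmas that needs no such decomposition. It also yields the optimal constant $1$.

## 1. Introduction

A Banach space has the *bounded approximation property* (BAP) if there is a constant $C$ such that, on every finite set, the identity can be approximated arbitrarily well by finite rank operators of norm at most $C$. If one can take $C=1$, the space has the *metric approximation property*.

Let $\Omega\subset\mathbb R^2$ be a domain, that is, a nonempty connected open set. We write $W=W^{1,1}(\Omega)$, with the norm
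$$\|f\|=\int_\Omega \big(|f|+|\nabla f|\big).$$

**Theorem.** *Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain. For every finite set $E\subset W$ and every $\tau>0$ there is a finite rank operator $F:W\to W$ with $\|F\|\le 1$ and $\|Ff-f\|<\tau$ for all $f\in E$. In particular, $W^{1,1}(\Omega)$ has the BAP.*

### Previous work

Alberti, Csörnyei, Pełczyński and Preiss [ACPP] proved that $BV(\mathbb R^n)$ has the BAP. For $W^{1,1}(\Omega)$, the property was first known under regularity assumptions on $\partial\Omega$. Roginskaya and Wojciechowski [RW, Theorem 1.1] proved it for all bounded simply connected planar domains, with an unspecified universal constant. Theirs is the only earlier proof that I know.

Most of [RW] is devoted to a partition of $\Omega$ into uniformly chord-arc pieces and isolated boundary pieces. The rest of the argument uses bi-Lipschitz extension, trace theorems in $BV$, the isomorphic classification of Sobolev spaces, an embedding of $BV(\Omega)$ into $W^{**}$, and local reflexivity.

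Koskela and Zhang [KZ], and Nandi, Rajala and Schultz [NRS], later found other decompositions of such domains. They used them to prove density theorems. Those theorems do not assert uniform operator bounds in the full norm of $W$, which the BAP requires.

### What is new

The main contribution is the proof, which uses none of the tools just listed. Apart from basic Sobolev calculus, it needs only the Poincaré lemma, Ekeland's variational principle and the Weierstrass approximation theorem. It does not assume the BAP of any other space. The constant $1$ also appears to be new.

The proof has three steps.

1. We cut off $\nabla f$ near the boundary and add a small correction to make it a gradient again. This gives a function $Tf$ that depends only on the values of $f$ on a compact set.
2. Since $\Omega$ need not support a Poincaré inequality, this gives no control of $\int|Tf|$. We restore control by multiplying by one fixed function $h$, an almost minimizer of the norm.
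3. On the compact set, we replace $f$ by a polynomial.

Some of the ideas come from elsewhere. Cutting off a divergence-free field and correcting its divergence is a classical device, as is the logarithmic cutoff. Our correction is the flow along segments familiar from optimal transport. See [DS1] for transport to the boundary and [DS2] for the link with rotated gradients. The idea of controlling the $L^1$ term by an almost minimizer is taken from [RW], where one is chosen on each boundary piece. Here a single global one suffices.

## 2. Notation and standard facts

Integrals without a stated domain are over $\Omega$. Identities between functions hold almost everywhere. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

We use the basic calculus of weak derivatives [GT, Chapter 7]. In particular, $\nabla f=0$ almost everywhere on $\{f=0\}$. Also, if $h,u\in W^{1,1}_{\rm loc}(\Omega)$ and $hu$, $h\nabla u$, $u\nabla h$ are integrable, then $hu\in W$ and the product rule holds.

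**Poincaré lemma.** *Let $\Omega$ be a simply connected planar domain. If $V$ is an integrable vector field with $\int V\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(\Omega)$, then $V=\nabla^\perp u$ for some $u\in W^{1,1}_{\rm loc}(\Omega)$, unique up to a constant.*

This follows from the smooth case. On a disc compactly contained in $\Omega$, mollify $V$, take the primitives with mean zero, and pass to the limit using the Poincaré inequality on the disc. These local primitives differ by constants on overlaps, and simple connectivity allows them to be patched together.

**Ekeland's principle** [E]. *Let $\Phi\ge0$ be a continuous function on a nonempty complete metric space $\mathcal C$, and let $\varepsilon>0$. There is $h\in\mathcal C$ such that $\Phi(h)\le\Phi(k)+\varepsilon\operatorname{dist}(h,k)$ for all $k\in\mathcal C$.*

## 3. Three lemmas

From now on $\Omega$ is as in the Theorem. In Lemmas 1 and 2, $U$ is a domain with $\overline U\subset\Omega$, and
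$$0<\varepsilon<1,\qquad \lambda=\frac{1+\varepsilon}{1-\varepsilon}.$$

### Cutting off the gradient

**Lemma 1.** *There are a Lipschitz function $\chi:\Omega\to[0,1]$ with compact support $L\subset\Omega$ and a linear map $T:W\to W^{1,1}_{\rm loc}(\Omega)$ such that, for every $f\in W$:*

(i) *$Tf=f$ on $U$;*

(ii) *$\int|\nabla Tf-\chi\nabla f|\le\varepsilon\|f\|$;*

(iii) *if $f=0$ on $L$, then $Tf=0$.*

*Proof.* For $x\in\Omega$ let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Put $R=\frac12\inf_U d>0$ and $r=Re^{-2/\varepsilon}$, and define
$$\chi=\min\Big\{1,\ \max\Big\{0,\ \frac\varepsilon2\log\frac dr\Big\}\Big\}.$$
Then $\chi=1$ on $U$ and $2d\,|\nabla\chi|\le\varepsilon$. Moreover, $\nabla\chi=0$ outside $A=\{r\le d\le R\}$.

Cover the compact set $\partial\Omega$ by open discs of radius $r$ with centres $p_1,\dots,p_N\in\partial\Omega$. Each $x\in A$ is at distance less than $d(x)+r\le2d(x)$ from some $p_j$. So we can split $A$ into disjoint Borel sets $A_1,\dots,A_N$ with
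$$|x-p_j|<2d(x)\le2R\qquad\text{for }x\in A_j. \tag{1}$$

Let $f\in W$ and put $\mu=\nabla^\perp f\cdot\nabla\chi$. Let $\varphi\in C_c^\infty(\Omega)$, extended by zero to $\mathbb R^2$. The field $\nabla^\perp f$ is divergence free. Testing it against the compactly supported Lipschitz function $\chi\varphi$ gives
$$\int\chi\nabla^\perp f\cdot\nabla\varphi=-\int\mu\varphi. \tag{2}$$

To cancel the right side, we transport $\mu$ from $A_j$ to $p_j$ along straight segments. These segments are allowed to leave $\Omega$. Define vector fields on $\mathbb R^2$ by
$$w_j(x)=\mathbf 1_{A_j}(x)\,\mu(x)\,(x-p_j),\qquad b(y)=\sum_{j=1}^N\int_0^1 w_j\Big(p_j+\frac{y-p_j}{t}\Big)\frac{dt}{t^2}.$$
Tonelli's theorem, the substitution $y=p_j+t(x-p_j)$ and (1) show that $b$ is defined almost everywhere and that
$$\int_{\mathbb R^2}|b|\le\sum_j\int|w_j|\le\int 2d\,|\nabla\chi|\,|\nabla f|\le\varepsilon\|f\|. \tag{3}$$
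The same substitution gives
$$\int b\cdot\nabla\varphi=\sum_j\int_{A_j}\mu(x)\int_0^1(x-p_j)\cdot\nabla\varphi\big(p_j+t(x-p_j)\big)\,dt\,dx=\int\mu\varphi, \tag{4}$$
because the inner integral equals $\varphi(x)-\varphi(p_j)=\varphi(x)$.

By (2) and (4), the field $V=\chi\nabla^\perp f+b$ is divergence free in $\Omega$. By (1), $w_j$ vanishes outside the open disc of radius $2R$ about $p_j$, and hence so does the $j$-th summand of $b$. These discs miss $U$, so $V=\nabla^\perp f$ on $U$.

Since $U$ is connected, the Poincaré lemma gives a unique $Tf\in W^{1,1}_{\rm loc}(\Omega)$ with
$$\nabla^\perp Tf=V\ \text{ in }\Omega,\qquad Tf=f\ \text{ on }U.$$
The field $V$ depends linearly on $f$, so $T$ is linear. Property (i) holds by definition, and (ii) follows from (3). If $f=0$ on $L$, then $\chi\nabla f=0$ and $\mu=0$, so $V=0$. As $U\subset L$, this gives $Tf=0$. ∎

### A multiplier

**Lemma 2.** *There is $h\in W$, with $0\le h\le1$ and $h=1$ on $U$, such that every $v\in W^{1,1}_{\rm loc}(\Omega)$ with integrable gradient satisfies*
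$$\int|v|\,|\nabla h|\le\lambda\int(1-h)\big(|v|+|\nabla v|\big), \tag{5}$$
*and, if $v=0$ on $U$, also*
$$\int|v|\big(h+|\nabla h|\big)\le\lambda\int h\,|\nabla v|. \tag{6}$$

*Proof.* The set $\mathcal C=\{k\in W:\ 0\le k\le1,\ k=1\text{ on }U\}$ is closed in $W$ and contains the constant $1$. By Ekeland's principle there is $h\in\mathcal C$ with
$$\|h\|\le\|k\|+\varepsilon\|k-h\|\qquad\text{for all }k\in\mathcal C.$$
Suppose that $k\in\mathcal C$ and real numbers $\alpha,\beta$ satisfy
$$\|k\|\le\|h\|-\alpha+\beta\qquad\text{and}\qquad\|k-h\|\le\alpha+\beta. \tag{7}$$
Then $0\le-\alpha+\beta+\varepsilon(\alpha+\beta)$, that is, $\alpha\le\lambda\beta$. We apply this twice, first assuming that $v\in W$ and $0\le v\le1$.

For (5), take $k=h+(1-h)v\in\mathcal C$. Then $\nabla k=(1-v)\nabla h+(1-h)\nabla v$, so (7) holds with
$$\alpha=\int v|\nabla h|,\qquad\beta=\int(1-h)\big(v+|\nabla v|\big).$$

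For (6), take $k=h-hv$, which lies in $\mathcal C$ because $v=0$ on $U$. Then $\nabla k=(1-v)\nabla h-h\nabla v$, so (7) holds with
$$\alpha=\int v\big(h+|\nabla h|\big),\qquad\beta=\int h|\nabla v|.$$

For general $v$, apply these cases to $v_n=\min\{|v|/n,1\}\in W$ and multiply by $n$. Since $nv_n\uparrow|v|$ and $n|\nabla v_n|\le|\nabla v|$, monotone convergence gives (5) and (6). ∎

### Polynomial approximation in the interior

**Lemma 3.** *Let $L\subset\Omega$ be compact. For small $\delta>0$ there are bounded operators $P_\delta$ on $W$ such that each space $\{(P_\delta f)|_L:f\in W\}$ is finite dimensional and, as $\delta\to0$,*
$$\limsup\|P_\delta\|\le1,\qquad P_\delta f\to f\ \text{ for every }f\in W.$$

*Proof.* Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $L$, and put $M=\sup|\nabla\eta|$. Let $\rho_\delta$ be a standard radial mollifier of radius $\delta<\operatorname{dist}(\operatorname{supp}\eta,\partial\Omega)$. In convolutions, functions on $\Omega$ are extended by zero. Set
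$$Q_\delta f=(1-\eta)f+\eta\,(\rho_\delta*f).$$
Then $Q_\delta f-f=\eta(\rho_\delta*f-f)\to0$ in $W$. With $G=|f|+|\nabla f|$, we have
$$|Q_\delta f|+|\nabla Q_\delta f|\le(1-\eta)G+\eta\,(\rho_\delta*G)+|\nabla\eta|\,|\rho_\delta*f-f|.$$
The second term has integral $\int G\,(\rho_\delta*\eta)\le\int G\,(\eta+M\delta)$. The third has integral at most $M\delta\|f\|$, by the usual translation estimate
$$\int_{\operatorname{supp}\eta}|f(x-y)-f(x)|\,dx\le|y|\int|\nabla f|\qquad(|y|\le\delta).$$
Hence $\|Q_\delta\|\le1+2M\delta$.

By the Weierstrass theorem in the $C^1$ norm, there is a polynomial $q_\delta$ with
$$|q_\delta-\rho_\delta|+|\nabla(q_\delta-\rho_\delta)|\le\delta$$
on the bounded set $\{x-y:x,y\in\Omega\}$. Put
$$P_\delta f=(1-\eta)f+\eta\,(q_\delta*f).$$
Differentiating under the integral sign gives $\|P_\delta f-Q_\delta f\|\le\delta\,\|\eta\|\int|f|$, which proves both limit statements. On $L$, the function $P_\delta f$ equals $q_\delta*f$, a polynomial of degree at most $\deg q_\delta$. ∎

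## 4. Proof of the Theorem

Given $U$ and $\varepsilon$, take $\chi$, $L$, $T$ from Lemma 1 and $h$ from Lemma 2. Define
$$Sf=h\cdot Tf.$$
Then $S$ is linear, $Sf=f$ on $U$, and $Sf$ depends only on $f|_L$.

**The norm of $S$.** Write $u=Tf$, $v=f-u$ and $e=\nabla u-\chi\nabla f$. Then $\nabla v=(1-\chi)\nabla f-e$, so
$$|\nabla u|+|\nabla v|\le|\nabla f|+2|e|.$$
We have $|u|\le|v|+|f|$, and $v=0$ on $U$. Applying (6) to $v$ and (5) to $f$, and then Lemma 1(ii), we get
$$
\begin{aligned}
\int h|\nabla u|+\int|u|\big(h+|\nabla h|\big)
&\le\int h|\nabla u|+\lambda\int h|\nabla v|+\int h|f|+\lambda\int(1-h)\big(|f|+|\nabla f|\big)\\
&\le\lambda\|f\|+2\lambda\int|e|\\
&\le\lambda(1+2\varepsilon)\|f\|.
\end{aligned}
$$
By the product rule, $Sf=hu$ belongs to $W$, and its norm is at most the left side. Thus $\|S\|\le\lambda(1+2\varepsilon)$.

**Convergence.** Fix $x_0\in\Omega$. For large $n$, let $U_n$ be the component of $\{x\in\Omega:d(x)>1/n\}$ containing $x_0$. These domains increase to $\Omega$, because $\Omega$ is path connected. Let $S_n$ and $L_n$ be the operator and the compact set obtained from $U=U_n$ and $\varepsilon=1/n$. Then $\limsup\|S_n\|\le1$. Since $S_nf=f$ on $U_n$, the triangle inequality on $\Omega\setminus U_n$ gives
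$$\|S_nf-f\|\le\|S_nf\|+\|f\|-2\int_{U_n}\big(|f|+|\nabla f|\big).$$
Hence $S_nf\to f$ for every $f\in W$.

**Finite rank.** Let $E\subset W$ be finite and let $\sigma>0$. Fix $n$ such that $\|S_n\|<1+\sigma$ and $\|S_nf-f\|<\sigma$ for all $f\in E$. Apply Lemma 3 to $L_n$. For small $\delta$,
$$\|S_nP_\delta\|<1+\sigma\qquad\text{and}\qquad\|S_nP_\delta f-f\|<\sigma\quad(f\in E).$$
The operator $S_nP_\delta$ has finite rank, because it factors through $f\mapsto(P_\delta f)|_{L_n}$. So $F=(1+\sigma)^{-1}S_nP_\delta$ has finite rank and norm at most $1$. For $f\in E$ it satisfies $\|Ff-f\|\le\sigma(1+\|f\|)$, which is less than $\tau$ if $\sigma$ is small enough. ∎

**Remark.** Simple connectivity was used only to find a primitive of $V$ in Lemma 1. Suppose instead that $\Omega$ is a bounded planar domain whose fundamental group is finitely generated. For large $n$, the domain $U_n$ contains loops that generate this group. Since $V=\nabla^\perp f$ on $U_n$, the local primitives of $V$ have no periods along these loops, so they again patch together on $\Omega$. The Theorem therefore holds, with the same proof, for all bounded finitely connected planar domains.
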